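\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ocK}{\overline{\mathcal{K}}}
\newcommand{\oK}{\overline{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{K-moduli of divisors on higher-dimensional quadrics and VGIT}
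\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q\subset\bP^{n+1}$ be a smooth quadric and $D\subset Q$ a divisor of degree $d\ge3$. For $n\ge4$ we identify the K-moduli stacks of the pairs $(Q,cD)$ with the VGIT quotient stacks of $(2,d)$ complete intersections, for every slope below the Chow polarization. For $n=3$ we find, for every $d$, the exact coefficient at which the identification ends. The main step is to classify the degenerations of $Q$ with stability threshold greater than $(n+1)(n-2)/n^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complete intersection $D\subset\bP^{n+1}$ of type $(2,d)$ with $d\ge3$ lies on a unique quadric $Q$, and its moduli space has two natural families of compactifications. Variation of GIT (VGIT) gives stacks $\sM_{n,d}(t)$ and spaces $\fM_{n,d}(t)$ depending on a slope $t\in(0,\frac2d)$, with the Chow quotient at $t=\frac2d$ (see \cite{Ben14,CMJL14,LO21}). K-stability of the log Fano pairs $(Q,cD)$ gives stacks $\ocK_{n,d,c}$ and spaces $\oK_{n,d,c}$. One would like to know for how long the two families agree.

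For quadric surfaces, Ascher, DeVleming and Liu proved that they agree for all slopes when $d=4$ \cite[Theorem 1.1]{ADL23}. For general $d$ they proved agreement when $c<\frac{4-\sqrt2}{2d}$, and observed that it can fail later \cite[Theorem 1.4]{ADL23}. The case $d=3$ has since been studied in \cite{ADLW25,ADLLZ26}. In higher dimensions, K-stability for $0<c\ll1$ is GIT stability on the fixed smooth quadric \cite{Zho21}.

We show that agreement for all slopes holds in every dimension $n\ge4$ and every degree, and we determine the optimal range in dimension three. Put
\[
t(c)=\frac{2(n+1)c}{n+2+cd},\qquad c_\infty=\frac{n+2}{nd},
\]
so that $t$ maps $(0,c_\infty)$ onto the whole interval $(0,\frac2d)$. Let $\rho\in\{0,1,2\}$ be the residue of $d$ modulo $3$, and set
\[
c_{n,d}=\begin{cases}
c_\infty&\text{if $n\ge4$, or if $n=3$ and $d\in\{4,5,8\}$},\\
21/89&\text{if $n=3$ and $d=7$},\\
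3/(2d-\rho)&\text{if $n=3$ and $d\notin\{4,5,7,8\}$}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $d\ge3$.
\begin{enumerate}
\item For every rational $c\in(0,c_{n,d})$ there is an isomorphism of Artin stacks $\ocK_{n,d,c}\cong\sM_{n,d}(t(c))$. These isomorphisms respect wall crossing and induce isomorphisms $\oK_{n,d,c}\cong\fM_{n,d}(t(c))$, under which the CM and VGIT polarizations are proportional.
\item The range is optimal. If $c_{n,d}\neq c_\infty$, then for $c=c_{n,d}$ the stack $\ocK_{n,d,c}$ contains a pair whose underlying variety is not a quadric.
\end{enumerate}
\end{theorem}

For example, $n=d=3$ is the case of K3 surfaces of degree six. There the identification holds for $c<\frac12$, that is, for $t<\frac8{13}$, and a new threefold appears at $c=\frac12$.

Theorem \ref{thm:main} rests on a gap theorem for the stability threshold $\delta$. The threefolds $X_1$ and $X_2$ below are given by explicit equations in Section \ref{sec:threefolds}.

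\begin{theorem}\label{thm:gap}
Let $X$ be a $\bQ$-Fano variety of dimension $n\ge3$ with a $\bQ$-Gorenstein smoothing to a smooth quadric. If
\[
\delta(X)>\frac{(n+1)(n-2)}{n^2},
\]
then either $X$ is a quadric, or $n=3$ and $X$ is $X_1$ or $X_2$. Both threefolds occur, with $\delta(X_1)=\frac8{17}$ and $\delta(X_2)=\frac12$. The bound is sharp for every $n$.
\end{theorem}

We also identify the space at the end of the interval. For even $d$ it parametrizes some pairs that do not live on quadrics.

\begin{theorem}\label{thm:chow}
If $c_{n,d}=c_\infty$, in particular if $n\ge4$, then $\oK_{n,d,c_\infty}$ and the Chow quotient $\Chow_{(2,d)}\sslash\SL(n+2)$ have isomorphic normalizations.
\end{theorem}

We make no new claim for $n=2$, and we do not describe the K-moduli spaces for $c>c_{n,d}$.

In \cite{ADL23} the degenerations are controlled by normalized volumes and the classification of surfaces. In our range the volume bound is only $2(n-2)^n$, less than half the volume of an ordinary double point, so it does not force the limit $L$ of the hyperplane class to be Cartier. We study the image of $|L|$ instead. The idea of using slope stability to show that a low-dimensional image has minimal degree appears in the recent work on cubic hypersurfaces. See K.~Liu and H.~Xu \cite[Chapter 2]{LX26}, who also discuss the related proofs of Kong--Shen--Zhao--Zhao and Pan--Wu. Our varieties are K-unstable, so we need a quantitative form of this argument, which we deduce from a theorem of Druel, Guenancia and P\u{a}un \cite{DGP24}. This settles $n\ge6$. For $n\le5$ a cubic scroll remains as a possible image, and we use a locally nilpotent derivation to reconstruct the section ring of $L$.

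\subsection*{Organization}
Section \ref{sec:prelim} collects what we use about K-stability and VGIT. Section \ref{sec:forms} bounds the weights of differential forms on a Fano cone. Section \ref{sec:degen} contains the classification in Theorem \ref{thm:gap}. Theorems \ref{thm:main}(1) and \ref{thm:chow} are proved in Section \ref{sec:walls}, and the sharpness statements in Section \ref{sec:sharp}. We work over $\bC$, and $c$ and $t$ are rational.

\section{Preliminaries}\label{sec:prelim}

\subsection{K-stability on the cone}\label{sec:cone}
Let $R=\bigoplus_{k\ge0}R_k$ be a normal Gorenstein graded domain of dimension $n+1$ with $R_0=\bC$. Assume that $\bG_m$ acts freely in codimension one on $C=\Spec R$, and that $\omega_C$ is generated by a form $\Omega$ of weight $r>0$. Then $X=\Proj R$ carries an ample $\bQ$-Cartier Weil divisor $L$ with $R_k=H^0(X,kL)$ and $-K_X\sim rL$. Every $\bQ$-Fano variety with $-K_X\sim rL$ arises in this way.

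A \emph{valuation} will mean a $\bG_m$-invariant quasi-monomial valuation $v$ of $\Frac R$. Let $A(v)$ be its log discrepancy with respect to $\Omega$. Thus $A(v)=v(g)$ if $v$ is monomial in $t_0,\dots,t_n$ and $\Omega=g\bigwedge d\log t_i$. Let $S(v)$ be the limit of the mean of $v/k$ over a basis of $R_k$ compatible with $v$. No other basis has a larger mean.

Replacing $v$ by $v+\lambda\deg$ adds $r\lambda$ to $A$ and $\lambda$ to $S$. If $\inf v(f)/\deg f=0$, then $A$ and $S$ are the usual invariants $A_X$ and $S_L$ of a valuation on $X$. For a $\bQ$-Fano variety we put
\[
\tau(X)=\frac{r\min\{1,\delta(X)\}}{n+1}.
\]
We use the following facts.

\begin{itemize}
\item[(K1)] Let $0\le\Delta\sim_\bQ sL$ with $s<r$. The pair $(X,\Delta)$ is K-semistable if and only if
\[
\beta(v):=A(v)-v(\Delta)-(r-s)S(v)\ge0
\]
for all $v$ \cite{Fuj19,Li17,BJ20}. If a torus acts on the pair, it suffices to test invariant valuations \cite{Zhu21}. These inequalities imply that the pair is klt. They are affine in $\Delta$, so convex combinations of K-semistable boundaries are K-semistable.
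\item[(K2)] If $v\ge0$ on $R$ and $0\ne f\in R_1$, then $A(v)\ge(n+1)\tau(X)S(v)\ge\tau(X)v(f)$ \cite{BJ20}. If $(X,\Delta)$ is K-semistable, then $\tau(X)\ge\frac{r-s}{n+1}$. Some K-semistable $(X,\Delta)$ attains equality \cite[Theorem 1.8]{LXZ22}.
\item[(K3)] K-semistability is open \cite{BLX22}. If a special test configuration of a K-semistable pair has zero Futaki invariant, then its central fiber is K-semistable \cite[Lemma 3.1]{LWX21}.
\item[(K4)] Adjoining a variable $y$ to $R$ increases $(\dim R)\,S(v)$ by $v(y)/\deg y$. Dividing $\mathrm{gr}_vR$ by a bihomogeneous nonzerodivisor $y$ decreases it by the same amount. Both statements follow from the bigraded Hilbert series.
\end{itemize}

When $\Frac R$ is a rational function field in homogeneous variables, a monomial order defines a Newton--Okounkov body of volume $L^n/n!$ \cite{KK12}. If the order refines a monomial valuation $v$, then $S(v)$ is the mean of the corresponding affine function on the body.

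\subsection{K-moduli spaces}
Let $\ocK_{n,d,c}$ be the reduced closure, in the K-moduli stack of \cite{ADL24}, of the locus of pairs $(Q,cD)$ with $Q$ a smooth $n$-dimensional quadric and $D\in|\cO_Q(d)|$ smooth. It has a proper good moduli space $\oK_{n,d,c}$, on which the CM line bundle is ample \cite{XZ20}. There are finitely many walls in $c$, and open immersions $\ocK_{n,d,c\pm\epsilon}\hookrightarrow\ocK_{n,d,c}$ for $0<\epsilon\ll1$ \cite[Theorem 1.2]{ADL24}.

\subsection{VGIT for $(2,d)$ complete intersections}
The following is the construction of \cite[Section 6.1]{ADL23} in dimension $n\ge3$. Let $\bP(E)\to|\cO_{\bP^{n+1}}(2)|$ be the bundle with fiber $|\cO_Q(d)|$ over $Q$. Let $\eta$ be the pullback of $\cO(1)$, and let $\xi=\cO_{\bP(E)}(1)$. Let $U\subset\bP(E)$ be the open set of pairs $(q,f)$ with $\operatorname{rank}q\ge3$. Let $\Chow_{(2,d)}$ be the closure of its image in the Chow variety, with polarization $L_\infty$, and let $\sP$ be the closure of $U$ in $\bP(E)\times\Chow_{(2,d)}$.

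For $t\in(0,\frac2d)$ choose $0<\epsilon<t$ with $\eta+\epsilon\xi$ ample, and put
\[
N_t=\frac{2-dt}{2-d\epsilon}(\eta+\epsilon\xi)+\frac{t-\epsilon}{2-d\epsilon}L_\infty,\qquad
\sM_{n,d}(t)=[\sP^{\rm ss}(N_t)/\PGL(n+2)].
\]
The GIT quotient is $\fM_{n,d}(t)$. The Chow form is a resultant, of degree $d$ in $q$ and degree $2$ in $f$. Hence $L_\infty|_U=d\eta+2\xi$ and $N_t|_U=\eta+t\xi$.

\begin{lem}\label{lem:ssU}
We have $\sP^{\rm ss}(N_t)\subset U$.
\end{lem}

\begin{proof}
A point of $\sP\setminus U$ consists of a pair $(q,f)$ with $\operatorname{rank}q\le2$ and a cycle of degree $2d$ supported on $\{q=0\}$. Choose a linear factor $x_0$ of $q$ such that a part of the cycle of degree at least $d$ lies in $\{x_0=0\}$. Give $x_0$ weight $n+1$ and the other coordinates weight $-1$.

The monomials of $q$ have weight at least $n$, and all monomials of degree $d$ have weight at least $-d$. The Chow form has total degree $2dn$ in the dual coordinates, and degree at most $d$ in those dual to $x_0$. So its monomials have weight at least $(n-2)d>0$. Since also $n-\epsilon d>0$, this one-parameter subgroup destabilizes the point for both summands of $N_t$.
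\end{proof}

\section{Differential forms and the stability threshold}\label{sec:forms}

We keep the notation of Section \ref{sec:cone}. The next lemma trades a boundary for extra dimensions. Part (1) is the familiar cone construction (cf.\ \cite{LL19}).

\begin{lem}\label{lem:trade}
Let $(X,\Delta)$ be K-semistable with $\Delta\sim_\bQ sL$, and put $\tau=\frac{r-s}{n+1}$.
\begin{enumerate}
\item If $y$ is a variable of degree $e\ge\tau$, then $(\Proj R[y],\Delta+(1-\frac\tau e)\{y=0\})$ is K-semistable.
\item Suppose that $s=k\tau$ for an integer $k\ge1$. Write $\Delta=\frac1M\operatorname{div}g$ with $k+1$ dividing $\deg g$, and let
\[
R'=R[u_0,\dots,u_k]/(u_0\cdots u_k-g),\qquad \deg u_i=\tfrac{\deg g}{k+1}.
\]
Then $\Proj R'$ is a K-semistable $\bQ$-Fano variety.
\end{enumerate}
In both cases the number $\frac{r-s}{n+1}$ is unchanged.
\end{lem}

\begin{proof}
In each case a torus acts on the new variables. An invariant valuation $v$ is a Gauss extension of its restriction $v_0$ to $\Frac R$. By (K1) it suffices to show that $\beta(v)=\beta(v_0)$.

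(1) The form $\Omega\wedge dy$ has weight $r+e$, and the boundary has degree $s+e-\tau$. The difference is $(n+2)\tau$. We have $A(v)=A(v_0)+v(y)$, and (K4) gives $\beta(v)=\beta(v_0)$.

(2) The ring $R'$ is Gorenstein. Away from the codimension two locus where two of the $u_i$ vanish, its spectrum is covered by copies of $C\times\bG_m^k$. So $R'$ is normal, $\bG_m$ acts freely in codimension one, and $\Omega\wedge d\log u_1\wedge\dots\wedge d\log u_k$ generates the canonical module. This form has weight $r=(n+k+1)\tau$, and $A(v)=A(v_0)$.

Now $R'=\bigoplus Ru^a$, summed over the exponents with $\min a_i=0$. Apply (K4) to each of the $k+1$ polynomial rings over $R$ in $k$ of the variables, and average. This gives
\[
(n+k+1)S(v)=(n+1)S(v_0)+k\,\frac{v_0(g)}{\deg g}.
\]
Since $\deg g=Mk\tau$, we get $\beta(v)=\beta(v_0)$.
\end{proof}

\begin{prop}\label{prop:forms}
Let $X$ be a $\bQ$-Fano variety with $-K_X\sim rL$. If $C$ carries a nonzero rational $p$-form of weight $\kappa$ which is regular in codimension one, then $\kappa\ge p\,\tau(X)$.
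\end{prop}

\begin{proof}
Put $\tau=\tau(X)$, and choose $\Delta$ attaining equality in (K2). Choose $k\ge1$ such that $e=(k+1)\tau-s=(n+k+2)\tau-r$ is an integer and $e\ge\tau$. Applying the two parts of Lemma \ref{lem:trade} in turn, we obtain a K-semistable $\bQ$-Fano variety $X'$ with $-K_{X'}\sim(\dim X'+1)\tau L'$. Its cone $C'$ maps dominantly to $C$ with equidimensional fibers. So the form pulls back to a nonzero form on $C'$ which is regular in codimension one.

The sheaf $\mathcal E$ of invariant one-forms on $C'$ is the extension
\[
0\to\Omega^{[1]}_{X'}\to\mathcal E\to\cO_{X'}\to0
\]
with class proportional to $c_1(X')$. On a K-semistable $\bQ$-Fano variety this extension is slope semistable for the anticanonical polarization, by \cite[Theorem B and the remarks following it]{DGP24}. Hence $\bigwedge^{[p]}\mathcal E$ is semistable, with the slope of $-p\tau L'$. Our form is a nonzero section of its twist by $\kappa L'$, so $\kappa\ge p\tau$.
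\end{proof}

For other results relating K-stability and $\delta$ to this extension, see \cite{HI26} and \cite{Sem26}. The latter also uses auxiliary cones.

\section{Degenerations of quadrics in K-moduli spaces}\label{sec:degen}

\subsection{Three threefolds}\label{sec:threefolds}
Give the variables $(u_0,u_1,x,y,z,w)$ the degrees $(0,0,1,1,2,3)$ and the \emph{charges} $(-1,-1,2,1,1,0)$. Consider a nonzero polynomial
\begin{equation}\label{eq:p}
p=\gamma z^2+\ell(u_0,u_1)y^2z+\psi(u_0,u_1)y^4,
\end{equation}
with $\gamma\in\bC$, $\ell$ linear and $\psi$ quadratic. Let $R(p)$ be the charge zero part of
\[
\bC[u_0,u_1,x,y,z,w]/(xw-p).
\]
It is a domain generated by $\mathsf x_{i+j}=u_iu_jx$, $\mathsf y_i=u_iy$, $\mathsf z_i=u_iz$ and $w$. Its relations are the $2\times2$ minors of
\[
\begin{pmatrix}\mathsf x_0&\mathsf x_1&\mathsf y_0&\mathsf z_0\\ \mathsf x_1&\mathsf x_2&\mathsf y_1&\mathsf z_1\end{pmatrix}
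\]
and the three elements $u_iu_j(xw-p)$. We define
\[
X_i=\Proj R(z^2+\psi y^4),\qquad i=\operatorname{rank}\psi\in\{0,1,2\}.
\]

\begin{lem}\label{lem:Xi}\leavevmode
\begin{enumerate}
\item Every $R(p)$ has the Hilbert function of a quadric threefold.
\item Each $X_i$ is $\bQ$-Fano with $-K_{X_i}\sim3L$, and is not a quadric. For every $D\in|dL|$, the pair $(X_i,D)$ has a $\bQ$-Gorenstein smoothing to a smooth quadric with a smooth divisor.
\item Weights $v$ on $(u_0,u_1,x,y,z,w)$ with $v(x)+v(w)=2v(z)\le v(\psi y^4)$ define a valuation for $X_i$, and
\begin{align*}
A(v)&=v(u_0)+v(u_1)+v(y)+v(z),\\
12\,S(v)&=7v(u_0)+7v(u_1)+5v(x)+4v(y)+v(w).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Hilbert function does not depend on $p$. After doubling degrees, $R(z^2)$ is the even part of $\bC[a_0,a_1,\mathsf y_0,\mathsf y_1,b]/(a_0\mathsf y_1-a_1\mathsf y_0)$, where the degrees are $(1,1,2,2,3)$. This quotient ring has the Hilbert function of $\bC[a_0,a_1,\mathsf y_0,\mathsf y_1]$, whose even part is the ring of a quadric threefold of rank three.

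(2) The hypersurface $xw=z^2+\psi y^4$ has rational singularities, hence so does $R(p)$ by Boutot's theorem. Off the codimension two set $\{u_0=u_1=0\}\cup\{x=y=z=0\}$, the two-dimensional torus acts freely, and the quotient is the complement of a point in $X_i$. The generator $du_0\wedge du_1\wedge d\log x\wedge dy\wedge dz$ has charge $0$ and degree $3$. So $R(p)$ is Gorenstein and canonical, and $-K_{X_i}\sim3L$. Since $|L|$ has a base point and a normal quadric has torsion-free class group, $X_i$ is not a quadric.

Put $\psi_\pi=\psi+\pi\psi'$ with $\psi'$ general. Consider the quadric $\mathsf x_0\mathsf x_2-\mathsf x_1^2=\pi^2\psi_\pi(\mathsf y_0,\mathsf y_1)$ over $\bC[\pi^{\pm1}]$, and define
\[
\pi\mathsf z_0=\mathsf x_0\mathsf y_1-\mathsf x_1\mathsf y_0,\qquad
\pi\mathsf z_1=\mathsf x_1\mathsf y_1-\mathsf x_2\mathsf y_0,\qquad
\pi w=\mathsf z_0\mathsf y_1-\mathsf z_1\mathsf y_0.
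\]
Expanding gives $\mathsf x_i\mathsf z_1-\mathsf x_{i+1}\mathsf z_0=-\pi\mathsf y_i\psi_\pi$ and $\mathsf x_{i+j}w=\mathsf z_i\mathsf z_j+\mathsf y_i\mathsf y_j\psi_\pi$. The eight elements therefore generate a flat $\bC[\pi]$-algebra whose special fiber is a quotient of $R(p)$. By (1) the special fiber equals $R(p)$. This is the required smoothing, and a general lift of the equation of $D$ has smooth general fiber.

(3) The initial form of $xw-p$ is irreducible and contains $z^2$. So the weights define a valuation, which is monomial in $u_0,u_1,x,y,z$. This gives $A(v)$. The monomials of degree at most one in $z$ form a compatible basis. In the limit, the normalized exponents $(a,b,e)$ of $(x,y,w)$ are distributed on the triangle $a+b+3e=1$ with density proportional to $2a+b$, which is the total exponent of $u_0,u_1$. Their means are $\frac5{12},\frac13,\frac1{12}$, and each $u_i$ has mean exponent $\frac7{12}$.
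\end{proof}

\subsection{The image of the hyperplane system}
Let $X$ be a $\bQ$-Fano variety of dimension $n\ge3$ with a $\bQ$-Gorenstein smoothing to a quadric. As in \cite{Liu22}, after a base change the closure of a hyperplane section restricts to a $\bQ$-Cartier Weil divisor $L$ with $-K_X\sim nL$. The sheaves of its multiples on the total space are Cohen--Macaulay \cite[Corollary 5.25]{KM98}. By Kawamata--Viehweg vanishing, $R=\bigoplus H^0(X,kL)$ has the Hilbert function of an $n$-dimensional quadric.

Let $B\subset R$ be the subring generated by $R_1$. Put $Y=\Proj B\subset\bP^{n+1}$, $m=\dim Y$ and $\tau=\tau(X)$. If $m=n$, then $Y$ is a hypersurface of degree at least two, so $\dim B_k\ge\dim R_k$. In that case $B=R$ and $X$ is a quadric. \emph{We assume from now on that $m\le n-1$.}

Suppose that the map given by a subsystem of $|L|$ factors as a dominant map $X\dashrightarrow Z$ to a smooth projective variety, followed by a morphism from $Z$. Let $H$ be the pullback of $\cO(1)$ to $Z$. We get a dominant equivariant map $\Phi$ from $C$ to the total space of $H^{-1}$, defined in codimension one. For $k\ge1$, sections of $K_Z+kH$ are regular top forms of weight $k$ on this total space. Proposition \ref{prop:forms} gives
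\begin{equation}\label{eq:adjoint}
H^0(Z,K_Z+kH)=0\qquad\text{for }1\le k<(\dim Z+1)\tau.
\end{equation}

We also use a standard computation. Let $H$ be big and free on a smooth projective variety $Z$ of dimension $l$, and suppose that $H^0(K_Z+kH)=0$ for $1\le k\le l-1$. By Kawamata--Viehweg vanishing and the Koszul complex, the genus $g$ of a general curve section satisfies
\begin{equation}\label{eq:genus}
g-1=(-1)^{l-1}\chi(Z,K_Z).
\end{equation}

\begin{prop}[{cf.\ \cite[Chapter 2]{LX26}}]\label{prop:minimal}
If $(m+1)\tau>m-1$, then $Y$ is a variety of minimal degree, and $\bC(Y)$ is algebraically closed in $\bC(X)$.
\end{prop}

\begin{proof}
Let $Z\to Y$ be a smooth projective model of the algebraic closure of $\bC(Y)$ in $\bC(X)$. It is rationally connected, so $\chi(K_Z)=(-1)^m$. By \eqref{eq:adjoint} and \eqref{eq:genus}, its curve sections are rational. All its successive general sections have $H^1(\cO)=0$, so $h^0(Z,H)=H^m+m$. As $\Phi^*$ embeds $H^0(Z,H)$ in $R_1$, we get
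\[
\deg(Z/Y)\deg Y=H^m\le n+2-m\le\deg Y.\qedhere
\]
\end{proof}

\emph{Until the end of Section \ref{sec:scroll} we assume that $\tau>1-\frac2n$.} This is the hypothesis of Theorem \ref{thm:gap}, and it implies $(m+1)\tau>m-1$. For every prime divisor $\Gamma\subset X$ and $0\ne f\in R_1$, (K2) gives
\begin{equation}\label{eq:mult}
\ord_\Gamma f\le2\quad\text{if }n=3,\qquad\ord_\Gamma f\le1\quad\text{if }n\ge4.
\end{equation}

\begin{prop}\label{prop:scroll}
We have $n\le5$. For $n=3,4,5$, the variety $Y$ is the rational normal scroll $S(2,1)$, $S(1,1,1)$, $S(1,1,1,0)$ respectively.
\end{prop}

\begin{proof}
By \cite{EH87}, $Y$ is a scroll $S(a_1,\dots,a_m)$ with $\sum a_i=n+2-m\ge3$, or $n\ge4$ and $Y$ is the Veronese surface or a cone over it. In the Veronese case a general double line contradicts \eqref{eq:mult}. On a scroll, some hyperplane section contains a general ruling with multiplicity $\max a_i$. For $n=3$ this leaves only $S(2,1)$.

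For $n\ge4$ it forces $a_i\le1$ for all $i$. Then $Y$ projects linearly onto the smooth quadric surface, on which $K+2H=0$. By \eqref{eq:adjoint}, $\tau\le\frac23$, so $n\le5$. Finally, $3\le n+2-m\le m$ gives $m=n-1$.
\end{proof}

\subsection{Cubic scrolls}\label{sec:scroll}
Now $m=n-1$. Write $\Frac B=\bC(u,y_1,\dots,y_m)$, where $\deg u=0$ and $R_1$ has the basis $u^jy_i$, $0\le j\le a_i$. For $n=3$ we write $(x,y)$ for $(y_1,y_2)$, so that $R_1=\langle x,ux,u^2x,y,uy\rangle$.

Let $\widetilde Y\to\bP^1$ be the projective bundle defining $Y$, with fiber $F$. Then $B_k=H^0(\widetilde Y,kH)$ and $K_{\widetilde Y}+mH\sim F$. The corresponding forms are $\omega=du\wedge dy_1\wedge\dots\wedge dy_m$ and $u\omega$. Both are regular on $C$ in codimension one. Define
\[
\partial f=\frac{\omega\wedge df}{\Omega}.
\]
Then $\partial$ and $u\partial$ are derivations of $R$ of degree $-1$, so they are locally nilpotent. By Proposition \ref{prop:minimal}, their kernel is $B'=R\cap\Frac B$.

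If $0\ne\partial f\in B'$, then $R[1/\partial f]=B'[1/\partial f][f]$. Taking $f$ homogeneous and $\zeta=f/\partial f$, we get $R\subset(\Frac B)[\zeta]$ and $\Omega=\omega\wedge d\zeta$, with $\deg\zeta=1$. Since $Y$ lies on exactly three independent quadrics,
\begin{equation}\label{eq:two}
\dim R_2/B_2=2.
\end{equation}

Our first aim is to prove that $B'=B$. Call a prime divisor $G\subset\widetilde Y$ \emph{missed} if no prime divisor of $C$ dominates the cone over $G$. A homogeneous element of $B'$, viewed as a rational section on $\widetilde Y$, has poles only along missed divisors.

\begin{lem}\label{lem:missed}
Every missed divisor is a fiber, so $B'\subset\bC(u)[y_1,\dots,y_m]$. If the fiber $u=\infty$ is missed, then $u^2\partial$ preserves $R$.
\end{lem}

\begin{proof}
Let $G$ be missed, and let $Z\to\widetilde Y$ be a resolution on which its strict transform $G'$ is smooth. For $k\ge1$, a section of $K_Z+G'+kH$ is a top form with a logarithmic pole along the cone over $G'$. Its pullback to $C$ has at most logarithmic poles. Its residues are multiples of pullbacks of a top form on that cone, so they vanish. The pullback is therefore regular in codimension one. Applied to $u^2\omega$, this proves the last assertion.

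By Proposition \ref{prop:forms}, $H^0(K_Z+G'+kH)=0$ for $1\le k\le m-1$. By vanishing, $H^0(K_{G'}+kH)=0$ in the same range. Hence $\chi(K_{G'}+kH)=\binom{k-1}{m-1}\deg G$, and \eqref{eq:genus} gives $g-1=-\deg G$. So $\deg G=1$. Thus $G$ is a fiber, or $n=3$ and $G$ is the directrix $\{x=0\}$.

It remains to see that the directrix is not missed. Since $y^2/x\notin R_1$, it has a pole along a prime divisor $\Gamma\subset X$. Replacing $(u,x,y)$ by $(u^{-1},u^2x,uy)$ if necessary, assume that $\ord_\Gamma u\ge0$. By \eqref{eq:mult}, $\ord_\Gamma y=0<\ord_\Gamma x$. Applying \eqref{eq:mult} to $(u-\alpha)^2x$ for $\alpha\in\bC$ shows that $\Gamma$ dominates $\bP^1$. So the cone over $\Gamma$ dominates the cone over the directrix.
\end{proof}

\begin{lem}\label{lem:nonzero}
We have $\partial R_2\ne0$.
\end{lem}

\begin{proof}
Suppose that $R_2\subset B'$. We first show that
\begin{equation}\label{eq:four}
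\dim B'_k\ge(4-o(1))\,k^m/m!.
\end{equation}
Choose $u$ so that the fiber at infinity is not missed, and write $\mathbf y=(y_1,\dots,y_m)$. For $\alpha\in\bC$, let $\cO_\alpha$ be the local ring of the $u$-line at $\alpha$. Let $V_\alpha\subset\bC(u)[\mathbf y]$ be the $\cO_\alpha[\mathbf y]$-algebra of elements regular along every $\Gamma\subset X$ with $\ord_\Gamma(u-\alpha)>0$. The principal part at $\alpha$ of an element of $V_\alpha$ is regular along all divisors of $X$. Hence
\[
B'/B\cong\bigoplus_\alpha V_\alpha/\cO_\alpha[\mathbf y].
\]
By \eqref{eq:two}, the right side has length two in degree two. Recall also that $\dim B_k\sim3k^m/m!$.

Suppose that $V_\alpha$ contains $q/(u-\alpha)^\kappa$, where $q\in\cO_\alpha[\mathbf y]_2$ is nonzero at $\alpha$. Then the summand at $\alpha$ has length at least
\[
\kappa\sum_{j\ge1}\dim\bC[\mathbf y]_{k-2j}\sim\frac\kappa2\cdot\frac{k^m}{m!}
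\]
in degree $k$. This proves \eqref{eq:four} unless a single $V_\alpha$ contains $q_1/(u-\alpha)$ and $q_2/(u-\alpha)$ for independent $q_1,q_2\in\bC[\mathbf y]_2$. If these are coprime, the length is at least $\sum_{j\ge1}\dim((q_1,q_2)^j)_k\sim k^m/m!$, which again suffices.

Otherwise $q_i=\ell\ell_i$ for linear forms $\ell,\ell_1,\ell_2$. Let $\ord_\Gamma(u-\alpha)>0$. By \eqref{eq:mult}, $x$ does not vanish on $\Gamma$ if $n=3$, and no nonzero element of $\langle y_1,y_2,y_3\rangle$ does if $n\ge4$. So $\ell_1$ and $\ell_2$ do not both vanish on $\Gamma$, and therefore $\ell$ does. This gives $\ell/(u-\alpha)\in R_1$, which is false. So \eqref{eq:four} holds.

Let $\lambda$ be the maximum of $\deg_\zeta f/\deg f$ on $R$, and let $v=\lambda\deg-\deg_\zeta$. Then $v\ge0$ on $R$ and $A(v)=n\lambda-1$. Take a Newton--Okounkov body for an order refining $v$, and let $\varphi(j)$, $0\le j\le\lambda$, be the volume of its slice with $\zeta$-exponent $j$. Then $\varphi^{1/m}$ is concave, $\int\varphi=2/n!$, and $\varphi(0)\ge4/m!$ by \eqref{eq:four}. The pyramid over the slice $j=0$ shows that $\lambda\le\frac12$.

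The function $\varphi_0(j)=\frac4{m!}(1-2j)^m$ on $[0,\frac12]$ has the same integral as $\varphi$. By concavity, $\varphi-\varphi_0$ is first nonnegative and then nonpositive. So the mean $\bar\jmath$ of $\varphi$ is at most that of $\varphi_0$, which is $\frac1{2(n+1)}$. As $S(v)=\lambda-\bar\jmath$, (K2) gives
\[
1\le\bigl(n-(n+1)\tau\bigr)\lambda+(n+1)\tau\bar\jmath\le\tfrac n2(1-\tau)<1,
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:kernel}
No divisor is missed. Hence $B'=B$ and $\dim\partial R_2=2$.
\end{lem}

\begin{proof}
Otherwise we may assume that the fiber $u=\infty$ is missed. Then every $f\in\partial R_2$ satisfies $f,uf,u^2f\in R_1$. By Lemma \ref{lem:nonzero}, $n=3$ and $\partial z=x$ for some $z\in R_2$. For $\mu>0$, let $v_\mu$ be the monomial valuation with weights $(0,\mu,1,0)$ on $(u,x,y,z)$. Since $\Omega=du\wedge d\log x\wedge dy\wedge dz$, we have $A(v_\mu)=1$.

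Expand a homogeneous element of $R$ as $\sum f_jz^j$. Using $\partial$ and $u^2\partial$, we see that
\[
f_j\in B'[1/x]\cap B'[1/(u^2x)]\subset\bC(u)[x^{\pm1},y].
\]
Suppose that the term of $f_j$ of lowest order in $x$ is $\phi(u)x^{-k}y^a$ with $k>0$. We claim that $u^ix^kf_j\in B'_a$ for $0\le i\le2k$. This element lies in $\bC(u)[x,y]$, so it is regular along divisors dominating $\bP^1$. Along any other divisor, one of $x$ and $u^2x$ is a unit by \eqref{eq:mult}, so $f_j$ is regular there, as is $u^ix^k\in B$. This proves the claim.

Let $\mu$ be the infimum of $2$ and all the ratios $a/k$ that occur. Take a monomial order which selects, in each homogeneous element of $B'$, a term of lowest order in $x$. The Newton--Okounkov body of $R$ has volume $\frac13$. At $z$-exponent $0$ it contains two segments in the $u$-direction: one of length $2$ at $x$-exponent $1$, and one of length $2/\mu$ at $x$-exponent $0$. The second comes from $y$, $uy$ and the claim. The body also contains the point given by $z$, whose $z$-exponent is $\frac12$.

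These span a pyramid of volume $(1+1/\mu)/6$, so $\mu\ge1$. Hence $v_\mu\ge0$ on $R$, and the order may be chosen to refine $v_\mu$. Integrating over the pyramid gives
\begin{equation}\label{eq:pyramid}
S(v_\mu)\ge\frac38\int_0^1\frac2\mu\bigl(1+(\mu-1)s\bigr)^2ds=\frac{1+\mu+\mu^2}{4\mu}\ge\frac34.
\end{equation}
By (K2), $\tau\le\frac13$, a contradiction.
\end{proof}

Thus $\partial R_2$ is a pencil in the space $P=\{f\in R_1: uf\in R_1\}\cong H^0(\widetilde Y,H-F)$. This space is $\langle y,ux,x\rangle$ for $n=3$, and $\langle y_1,y_2,y_3\rangle$ for $n\ge4$.

\begin{lem}\label{lem:pencil}
We have $n=3$ and $\partial R_2=\langle x,ux\rangle$.
\end{lem}

\begin{proof}
Otherwise, after an automorphism of $Y$, we have $\partial R_2=\langle p_1,p_2\rangle$, where $(p_1,p_2)=(y,ux)$ if $n=3$ and $(p_1,p_2)=(y_1,y_2)$ if $n\ge4$. Choose $z_i\in R_2$ with $\partial z_i=p_i$, and take $\zeta=z_1/p_1$. The $\zeta$-leading terms of elements of $B[z_1,z_2]$ include all monomials of $M^{(n)}=B[p_1\zeta,p_2\zeta]$.

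The monomials of degree $k$ in $M^{(4)}$ are the $u^iy_1^{b_1}y_2^{b_2}y_3^{b_3}\zeta^j$ with
\[
0\le i\le k-2j,\qquad b_1+b_2+b_3=k-j,\qquad b_1+b_2\ge j.
\]
For fixed $j$ there are $\frac{k+2}2(k-2j+1)^2$ of them. The total is $\frac{k+2}2\binom{k+3}3=\dim R_k$. Next, $M^{(5)}=M^{(4)}[y_4]$. The monomials of $M^{(3)}$ are the $u^ix^ay^b\zeta^j$ with $a+b=k-j\ge j$ and $\max\{0,j-b\}\le i\le2a+b-j$. For fixed $j$ there are
\[
\tfrac{k+2}2(k-2j+1)^2-\tfrac{k+1}2(k-2j)^2
\]
of them, so $M^{(3)}=M^{(4)}/(y_2-uy_3)$. In all three cases $M^{(n)}$ has the Hilbert function of $R$. Hence $R=B[z_1,z_2]$, and $R$ has a basis of products of generators lifting the monomials of $M^{(n)}$.

Define a monomial valuation by $v(\zeta)=-3$ and
\[
v(u,x,y)=(2,1,3)\quad(n=3),\qquad v(u,y_1,y_2,y_3,y_4)=(0,3,3,1,1)\quad(n\ge4),
\]
omitting $y_4$ if $n=4$. Then $A(v)=n$, $v(z_1)=0$, and $v\ge1$ on $R_1$. Since $p_1z_2-p_2z_1\in B_3$, we also have $v(z_2)\ge0$. So $v\ge0$ on $R$, and $S(v)$ is at least the limiting mean weight of the monomials of $M^{(n)}$.

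In $M^{(4)}$, the normalized exponents $(j,b_3)$ have density proportional to $(1-2j)(1-j-b_3)$ on the triangle $j,b_3\ge0$, $b_3+2j\le1$. The means of $j$, $i$, $b_3$ and $b_1+b_2$ are $\frac18$, $\frac38$, $\frac{11}{40}$ and $\frac35$. So five times the mean weight is $\frac{17}2+\frac{15}8v(u)$. By (K4),
\[
(n+1)S(v)\ge\tfrac{37}4,\ \tfrac{17}2,\ \tfrac{19}2\qquad\text{for }n=3,4,5.
\]
Now (K2) gives $\tau\le\frac{12}{37},\frac8{17},\frac{10}{19}$ respectively. Each of these is less than $1-\frac2n$.
\end{proof}

\begin{proof}[Proof of the classification in Theorem \ref{thm:gap}]
Choose $z,z'\in R_2$ with $\partial z=x$ and $\partial z'=ux$. Then $(z'-uz)P\subset B_3$. As $P$ generates $H-F$, we get $z'-uz\in H^0(2H+F)=B_2+uB_2$. After changing $z$ and $z'$ by elements of $B_2$, we may assume that $z'=uz$. Using $\partial$ and $u\partial$, we obtain
\[
R\subset B[1/x][z]\cap B[1/(u^2x)][uz].
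\]
The right side is spanned by the $u^ix^ay^bz^j$ with $a\in\mathbb Z$, $b,j\ge0$ and $0\le i\le2a+b+j$. Those with $a\ge0$ span $B[z,uz]$.

The ring $B[z,uz]$ contains $R_2$ and has dimension $29$ in degree three, while $\dim R_3=30$. So some nonzero $w\in R_3$ involves only monomials with $a<0$. Since $\partial=x\,\partial/\partial z$ and $\partial w\in R_2$, its terms with $j\ge1$ have $a=-1$. The part of $xw$ with $j=0$ then lies in $B'=B$, so the other terms have $a=-1$ as well. Thus $xw=p$, with $p$ as in \eqref{eq:p} and $(u_0,u_1)=(1,u)$. So $R(p)\subset R$, and equality holds by Lemma \ref{lem:Xi}(1).

If $\gamma=0$, the monomial valuation with weights $(0,2,1,0)$ on $(u,x,y,z)$ is nonnegative on $R$ and has $A=1$. The estimate \eqref{eq:pyramid} applies with $\mu=2$ and gives $\tau\le\frac13$. So $\gamma\ne0$, and completing the square shows that $X$ is $X_0$, $X_1$ or $X_2$. On $X_0$, the weights $(0,0,2,0,1,0)$ have $A=1$ and $S=\frac56$. Hence $\tau(X_0)\le\frac3{10}$, and $X_0$ is excluded.
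\end{proof}

\subsection{K-semistable pairs}
On $X_1$ and $X_2$ we will use the valuations
\[
v_1=(0,0,4,1,2,0),\qquad v_2=(0,3,4,1,2,0).
\]
By Lemma \ref{lem:Xi}(3), $(A,S)$ equals $(3,2)$ for $v_1$ and $(6,\frac{15}4)$ for $v_2$.

\begin{theorem}\label{thm:quadrics}
If $c<c_{n,d}$ and $(X,cD)$ is a point of $\ocK_{n,d,c}$, then $X$ is a normal quadric and $D\in|\cO_X(d)|$.
\end{theorem}

\begin{proof}
We have $D\sim dL$, and $\tau(X)\ge\frac{n-cd}{n+1}>1-\frac2n$ by (K2). It remains to exclude $X_1$ and $X_2$. Let $f\in R_d$ define $D$ on one of them.

Every generator other than $w$ has $v_1\ge\deg$, so $v_1(f)\ge\rho$. By (K1), $3-c\rho\ge2(3-cd)$, that is, $c\ge\frac3{2d-\rho}$. For $d=4,5,8$ this number exceeds $c_\infty=\frac5{3d}$. So we are done unless $d=7$.

For $d=7$, write $f=w^2f_1+f'$, where $f_1\in R_1$ and $f'$ has degree at most one in $w$. Then $v_2(f')\ge v_1(f')\ge4$. After a linear change of $u_0,u_1$, the term $u_0y$ does not occur in $f_1$, so $v_2(f_1)\ge4$. Thus $6-4c\ge\frac{15}4(3-7c)$, that is, $c\ge\frac{21}{89}$.
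\end{proof}

\section{Wall crossings for K-moduli and GIT}\label{sec:walls}

Let $U_c^{\rm K}\subset U$ be the open set of K-semistable pairs $(Q,cD)$. Let $U_c^{\rm GIT}=\sP^{\rm ss}(N_{t(c)})$, which lies in $U$ by Lemma \ref{lem:ssU}.

\subsection{The CM line bundle and nonemptiness}
The universal quadric has class $2H+\eta$, and its relative log anticanonical class is $(n-cd)H-\eta-c\xi$. As in \cite[Section 5.2]{ADL23}, the CM line bundle on $U$ is the negative of the pushforward of $((n-cd)H-\eta-c\xi)^{n+1}(2H+\eta)$. This gives
\begin{equation}\label{eq:CM}
\lambda_{\rm CM}=(n-cd)^n(n+2+cd)\bigl(\eta+t(c)\xi\bigr).
\end{equation}
So for a one-parameter subgroup with limit in $U$, the Futaki invariant is a positive multiple of the Hilbert--Mumford weight for $N_{t(c)}$.

Let $s_k$ be the $k$-th power sum in $n+3$ variables. Let $Q_*$ be the smooth quadric $\{s_2=0\}$ in $\bP^{n+1}=\{s_1=0\}$, and let $D_*$ be cut out by a monomial of degree $d$ in $s_3,s_4,s_5$. The symmetric group $\mathfrak S_{n+3}$ fixes $(Q_*,D_*)$ and acts irreducibly on $\bC^{n+2}$. By Kempf's theorem \cite{Kem78}, $(Q_*,D_*)$ is polystable for every $N_t$, and $D_*$ is Chow polystable. In particular $U_c^{\rm GIT}\ne\emptyset$.

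\begin{prop}\label{prop:general}
A general pair $(Q,cD)$ is K-stable for $0<c\le c_\infty$.
\end{prop}

\begin{proof}
Recall that $Q$ is K-semistable. If $n=3$ and $D$ is smooth, then $(Q,\frac3dD)$ is plt and $\ord_D$ has $\beta>0$ on $Q$. The claim follows by interpolation.

Let $n\ge4$. By interpolation and openness of K-stability \cite{BLX22,LXZ22}, it suffices to show that $(Q_*,c_\infty D_*)$ is K-stable. Let $c_0\ge0$ be the supremum of the $c$ for which $(Q_*,cD_*)$ is K-semistable, and suppose that $c_0<c_\infty$. Valuations on $Q_*$ satisfy $v(D_*)\le d(n+1)S(v)$. So for $c$ slightly larger than $c_0$, the pair is klt and its threshold $\delta$ is slightly smaller than $1$.

By \cite[Theorem 1.2]{LXZ22} and \cite[Theorem 1.1]{BLZ22}, there is then a special test configuration with negative Futaki invariant whose central fiber $(X,cD)$ has the same threshold. Hence $\tau(X)>1-\frac2n$, and $X$ is a quadric by Theorem \ref{thm:gap}. The test configuration is therefore induced by a one-parameter subgroup with limit in $U$. By \eqref{eq:CM} this contradicts the GIT semistability of $(Q_*,D_*)$. So $(Q_*,c_\infty D_*)$ is K-semistable.

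Its automorphism group is finite, because its Lie algebra is a proper subrepresentation of the irreducible $\mathfrak S_{n+3}$-module $\bigwedge^2\bC^{n+2}$. Suppose that it is not K-stable. By \cite[Theorem 1.1]{Zhu21} and (K3), an invariant divisorial valuation $v$ on $Q_*$ with $\beta(v)=0$ degenerates it to a K-semistable pair $(X,c_\infty D)$. The section ring of $X$ is the associated graded ring of $v$. By irreducibility, $v$ is zero on all nonzero linear forms. So the image $Y$ of $|L|$ is the center of $v$.

If $Y$ is a divisor, it is cut out by a semi-invariant of some degree $e$, and necessarily $e\ge3$. Then
\[
\beta(\ord_Y)\ge1-\frac{c_\infty d}e-\frac{n-c_\infty d}{(n+1)e}=1-\frac2e>0,
\]
a contradiction. So $m=\dim Y\le n-2$. Since $\tau(X)\ge1-\frac2n$, Proposition \ref{prop:minimal} applies, and $Y$ has minimal degree. The alternating group $\mathfrak A_{n+3}$ preserves no proper linear subspace, so $Y$ is not a cone. As $n+3\ge7$, this group has no nontrivial action on $\bP^1$ or $\bP^2$. It would therefore preserve each ruling of a scroll, or fix the Veronese surface pointwise. Both are impossible.
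\end{proof}

\subsection{Comparison of fillings}
The next lemma replaces the induction on walls in \cite{ADL23}. It is a case of the principle that K-semistable fillings minimize the CM degree, and the proof follows the method of \cite{BX19}. A comparison of fillings is also used in \cite{LX26}.

\begin{lem}\label{lem:fillings}
Let $\mathbf p,\mathbf p'$ be maps from a smooth curve germ to $U$ whose generic points are projectively equivalent. If $\mathbf p(0)\in U_c^{\rm K}$ and $\mathbf p'(0)\in U_c^{\rm GIT}$, then $\mathbf p(0)\in U_c^{\rm GIT}$.
\end{lem}

\begin{proof}
Let $\pi$ be a uniformizer, and represent the two maps by $(q,f)$ and $(q',f')$. By elementary divisors, we can choose coordinates such that
\[
x_i=\pi^{a_i}x_i',\qquad q(x)=\pi^\alpha q'(x'),\qquad f(x)\equiv\pi^\gamma f'(x')\pmod{q'},
\]
with all $a_i>0$. Put $a=\sum a_i$. Let $\mathcal C$ and $\mathcal C'$ be the two families of affine quadric cones, and let $\nu$ be the order of vanishing along $\mathcal C'_0$. Comparing residue forms shows that $\nu$ has log discrepancy $a-\alpha$ for $(\mathcal C,\mathcal C_0)$. Also $\nu(f)=\gamma$.

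Choose a basis $g_1,\dots,g_N$ of the degree $k$ part of $\cO(\mathcal C)$ which diagonalizes its inclusion in that of $\cO(\mathcal C')$. Taking determinants gives
\[
\sum_j\nu(g_j)=\frac{ka}{n+2}\binom{k+n+1}{n+1}-\Bigl(\frac{(k-2)a}{n+2}+\alpha\Bigr)\binom{k+n-1}{n+1}.
\]
Hence $G_k=\frac1{kN}\sum\operatorname{div}g_j$ satisfies $\nu(G_k)\to\frac{a-\alpha/2}{n+1}$.

Fix $0<\sigma<n-cd$. On the central fiber, $G_k$ is a basis type divisor. By K-semistability and \cite{BJ20}, the central pair remains log canonical after adding $\sigma G_k$, for $k\gg0$. So does its affine cone. By inversion of adjunction, $(\mathcal C,\mathcal C_0+c\operatorname{div}f+\sigma G_k)$ is log canonical near $\mathcal C_0$. Letting $k\to\infty$ and $\sigma\to n-cd$, we get
\[
a-\alpha-c\gamma\ge\frac{n-cd}{n+1}\Bigl(a-\frac\alpha2\Bigr).
\]
With $t=t(c)$, this is equivalent to $\alpha+t\gamma\le\frac{2+dt}{n+2}\,a$.

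Let $I$ be an invariant section of $N_t^{\otimes l}$ which does not vanish at $\mathbf p'(0)$. On $U$ it is an $\SL(n+2)$-invariant function of $(q,f)$ of bidegree $(l,lt)$. Therefore
\[
\ord_\pi I(q,f)=l\Bigl(\alpha+t\gamma-\frac{2+dt}{n+2}\,a\Bigr)+\ord_\pi I(q',f')\le0.
\]
So $I$ does not vanish at $\mathbf p(0)$.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We first show that the dense open sets $U_c^{\rm K}$ and $U_c^{\rm GIT}$ are equal. Given a point of $U_c^{\rm K}$, choose a curve $\mathbf p$ through it whose generic point is GIT semistable. After a base change it has a GIT semistable filling $\mathbf p'$, which lies in $U$. Lemma \ref{lem:fillings} gives $U_c^{\rm K}\subset U_c^{\rm GIT}$.

Conversely, given a point of $U_c^{\rm GIT}$, choose a curve $\mathbf p'$ through it whose generic point is a smooth K-semistable pair. After a base change it has a K-semistable filling. By Theorem \ref{thm:quadrics}, this filling is given by a map $\mathbf p$ to $U_c^{\rm K}\subset U_c^{\rm GIT}$. The points $\mathbf p(0)$ and $\mathbf p'(0)$ have the same image in the GIT quotient. So a one-parameter subgroup of weight zero degenerates $\mathbf p(0)$ to a semistable point in the orbit closure of $\mathbf p'(0)$. By \eqref{eq:CM} and (K3), that point is K-semistable. By openness, so is $\mathbf p'(0)$.

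The universal family now gives a morphism
\[
\sM_{n,d}(t(c))=[U_c^{\rm K}/\PGL(n+2)]\to\ocK_{n,d,c}.
\]
Both stacks are reduced, so it suffices to construct the inverse on a family $(\mathcal X,c\mathcal D)$ over a reduced base. Its fibers are normal quadrics, which have Picard group $\mathbb Z\cdot\cO(1)$ and $H^1(\cO)=H^2(\cO)=0$. So $\cO(1)$ extends \'etale locally on the base, uniquely up to a twist from the base, and embeds $\mathcal X$ as a family of quadrics. The divisor $\mathcal D$ is flat \cite[Proposition 2.12]{ADL23}, with fibers in $|\cO(d)|$. The projective frames of the pushforward of $\cO(1)$ thus form a $\PGL(n+2)$-torsor with an equivariant map to $U_c^{\rm K}$. This is the inverse.

On both sides, wall crossing is induced by inclusions of open subsets of $U$. The statement on polarizations is \eqref{eq:CM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chow}]
Take $c<c_\infty$ close to $c_\infty$. The normal variety $\oK_{n,d,c}\cong\fM_{n,d}(t(c))$ maps to $\oK_{n,d,c_\infty}$ by wall crossing, and to the Chow quotient by \cite{Rei89}. The first map is birational by Proposition \ref{prop:general}.

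The support of $D_*$ is cut out on $Q_*$ by a semi-invariant, of degree at least three, so it lies on no other quadric. The stabilizer of the cycle $D_*$ is therefore finite, and $D_*$ is Chow stable. Since $U\to\Chow_{(2,d)}$ is birational, the second map is birational too.

Under each map, an ample class pulls back to the descent of $\eta+\frac2d\xi$. So both normalizations are the ample model of this class.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We use the standard criterion for torus actions of complexity one (cf.\ \cite{IS17}). Suppose that a torus containing the grading acts on $R$, preserves $\Delta$, and has invariant field $\bC(\theta)$. Two invariant valuations with the same restriction to $\bC(\theta)$ differ by a twist by a weight valuation of the torus, and $\beta$ is additive under twists \cite{Li22}. By (K1), the pair is therefore K-semistable if both of the following hold:
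\begin{itemize}
\item $\beta$ vanishes on the weight valuations of the torus;
\item over each point of the $\theta$-line $\bP^1$ lies an invariant prime divisor with $\beta\ge0$.
\end{itemize}

\begin{prop}\label{prop:examples}
The following pairs are K-semistable.
\begin{enumerate}
\item $(X_2,\,a\{w=0\}+b\{u_0u_1y^2=0\})$, where $\psi=u_0u_1$, $6a+2b=3$ and $0\le b\le\frac14$.
\item $(X_1,\,\frac8{17}\{w=0\}+\frac3{17}\{u_1y=0\})$, where $\psi=u_0^2$.
\item $(X_1,\,\frac{16}{33}\{w=0\}+\frac9{11}\{h=0\})$, where $\psi=u_0^2$ and $h=u_1y+u_0^2x$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\sigma=r-s$ in the notation of (K1). By Lemma \ref{lem:Xi}(3), the divisor $\{y=0\}$ has $S=\frac13$. A divisor defined by a prime element of degree $e>0$ in the hypersurface ring has $S\le\frac1e$.

(1) Here $\sigma=\frac32-b$. The torus is spanned by the grading, $v_1$ and $(1,-1,0,0,0,0)$, and $\theta=z^2/(u_0u_1y^4)$. We have $\beta(v_1)=3-2b-2\sigma=0$, and $\beta$ vanishes on the last weight by symmetry.

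Over $\theta=\infty$ take $\{y=0\}$, which has $\beta=1-2b-\frac\sigma3\ge0$. Over $\theta=-1$ take $\{w=0\}$, which has $\beta\ge1-a-\frac\sigma3\ge0$. Over any other point take $\{z=0\}$ or $\{z^2=\theta u_0u_1y^4\}$, which has $\beta\ge1-\frac\sigma2>0$.

(2) Here $\sigma=\frac{24}{17}$. The torus is spanned by the grading, $v_1$ and $(0,1,0,0,0,0)$, and $\theta=z/(u_0y^2)$. On the last two weights, $\beta$ equals $3-\frac3{17}-2\sigma=0$ and $1-\frac3{17}-\frac7{12}\sigma=0$.

Over $\theta=\infty$ take $\{y=0\}$, which has $\beta=\frac6{17}$. For finite $\theta$ put $z'=z-\theta u_0y^2$. If $\theta^2\ne-1$, then $z'$ is prime and $\beta\ge1-\frac\sigma2>0$. If $\theta^2=-1$, the equation is $xw=z'(z'+2\theta u_0y^2)$, and we take $\{w=z'=0\}$. Its valuation gives weight one to $z'$ and $w$, and the monomials not divisible by $xw$ form a compatible basis. Comparing with the weights $(0,0,0,0,1,2)$ on $X_0$ gives $S\le\frac16$. So $\beta\ge\frac9{17}-\frac4{17}>0$.

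(3) Let $Z=\{h=0\}\subset X_1$. The complement of a point in $Z$ is covered by the smooth charts
\[
\{z^2+1+u_1w=0\}\quad(u_0=y=1),\qquad\{w=z^2+u_0^{10}\}\quad(u_1=x=1).
\]
So $R/(h)$ is normal and $-K_Z\sim2L$. We claim that $(Z,\frac{16}{33}\{w=0\})$ is K-semistable.

Here $\sigma=\frac6{11}$. The torus is spanned by the grading and $v_2$, and $\theta=z$ in the first chart. Since $v_2(h)=4$, adjunction and (K4) give $A(v_2)=2$ and $3S(v_2)=15-4$ on $Z$. Thus $\beta(v_2)=0$.

Over finite $\theta$, take the component of $\{z=\theta\}$ dominating the $u_1$-line. For fixed general $u_1$, an element of degree $k$ is a polynomial in $z$ of degree at most $\frac23k$. So $S\le\frac23$ and $\beta\ge1-\frac{16}{33}-\frac{12}{33}>0$. Over $\theta=\infty$, take $\{u_0=0\}$. It is induced by the weights $(1,0,0,2,0,0)$, and its graded ring is the domain $R(z^2)/(h)$. By (K4), $3S=5-2$, so $\beta=\frac5{11}$. This proves the claim.

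Apply Lemma \ref{lem:trade}(1) with $e=1$ and $\tau=\frac2{11}$. It shows that the projective cone over this surface pair is K-semistable, with coefficient $\frac9{11}$ at infinity. The $h$-adic filtration degenerates the pair in (3) to this cone, so (3) follows from openness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Here $n=3$. Write $d=3k+\rho$ and $c=c_{3,d}$. By Lemma \ref{lem:Xi}(2), it suffices to find $D\in|dL|$ on $X_1$ or $X_2$ such that the pair with boundary $cD$ is K-semistable.

If $\rho=0$, take $D=\{w^k=0\}$. If $\rho=2$ and $d\ge11$, take $D=\{w^ku_0u_1y^2=0\}$. Both are covered by Proposition \ref{prop:examples}(1).

Let $\rho=1$ and $d\ge10$. On $X_2$ with $\psi=u_0^2+u_1^2$, consider $a\{w=0\}+b\{u_1y=0\}$ with $6a+b=3$. For $b=0$ this boundary is K-semistable by Proposition \ref{prop:examples}(1). For $b=\frac3{17}$, scaling $u_1$ degenerates the pair to the one in Proposition \ref{prop:examples}(2), so it is K-semistable too. By convexity, we may take $b=c=\frac3{6k+1}<\frac3{17}$ and $a=kc$. So $D=\{w^ku_1y=0\}$ works.

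Let $d=7$. On $X_1$, consider $a\{w=0\}+b\{h=0\}$ with $45a=21+b$. For $b=\frac3{17}$, scaling $u_1$ degenerates the pair to the one in Proposition \ref{prop:examples}(2). For $b=\frac9{11}$ it is the pair in Proposition \ref{prop:examples}(3). By convexity, it is K-semistable for $(a,b)=(\frac{42}{89},\frac{21}{89})$. So $D=\{w^2h=0\}$ works.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:gap}]
Proposition \ref{prop:examples} and (K2) give $\delta(X_2)\ge\frac12$ and $\delta(X_1)\ge\frac8{17}$. The reverse inequalities come from $v_1$ on $X_2$, and from the weights $(1,0,2,0,1,0)$ on $X_1$ with $\psi=u_0^2$.

Finally, let $V=\{q_1=q_2=0\}\subset\bP^{n+1}$ be a smooth intersection of two quadrics. It is K\"ahler--Einstein \cite{AGP06}. Let $X\subset\bP(1^{n+2},2)$ be defined by the same equations, and let $y$ be the coordinate of degree two. The equations $q_1=0$, $q_2=\pi y$ smooth $X$ to a quadric. By Lemma \ref{lem:trade}(1), the pair $(X,\frac{n+2}{2n}\{y=0\})$ is K-semistable, so $\delta(X)\ge(n+1)(n-2)/n^2$. The image of $|L|$ is $V$, which is neither a quadric nor a scroll, so equality holds by Section \ref{sec:degen}. For even $d$, this pair is a point of $\ocK_{n,d,c_\infty}$.
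\end{proof}

\end{document}
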